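\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Strict Positive Definiteness on the Product\\
of a Circle and a Sphere: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the characterization, due to Guella, Menegatto and Peron
[\textit{SIGMA} \textbf{12} (2016), 103, arXiv:1605.09775], of the continuous, isotropic and
strictly positive definite kernels on $S^1\times S^m$, $m\geq 2$. The proof assumes no result on
strict positive definiteness on either factor. In particular, the Skolem--Mahler--Lech theorem is
not needed: reduction to a finite ring takes its place. The argument also applies when $S^m$ is
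replaced with a projective space.
\end{abstract}

\section{Introduction}

Let $S^m$ be the unit sphere of $\mathbb{R}^{m+1}$. In 1942, Schoenberg~\cite{schoen} determined
the continuous functions $g$ for which $g(x\cdot y)$ is a positive definite kernel on $S^m$. They
are the sums
\begin{gather*}
g(t)=\sum_{k=0}^\infty a_kP_k^m(t),\qquad a_k\geq 0,\qquad \sum_{k=0}^\infty a_kP_k^m(1)<\infty.
\end{gather*}
Here $P_k^m$ is the Gegenbauer polynomial of degree $k$ and index $(m-1)/2$, and
$P_k^1(\cos\theta)$ is a positive multiple of $\cos k\theta$. A real symmetric kernel $K$ is called
\emph{positive definite} when every matrix $[K(\xi_\mu,\xi_\nu)]$ formed from finitely many
distinct points is positive semidefinite. It is \emph{strictly positive definite} when all these
matrices are positive definite, which is what interpolation requires.

Strictness depends only on which coefficients are positive. For $m\geq 2$, Chen, Menegatto and
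Sun~\cite{chen} showed that it holds exactly when $a_k>0$ for infinitely many $k$ of each parity.
For $m=1$, it holds exactly when $\{k\in\Z\colon a_{|k|}>0\}$ meets every arithmetic progression
$j+n\Z$, $j\in\Z$, $n\geq 1$; see \cite{mop,pinkus}. The proofs of sufficiency on the circle that
we know rest on the Skolem--Mahler--Lech theorem, a result obtained by $p$-adic analysis, according
to which the integer zeros of an exponential sum form the union of a finite set and finitely many
progressions. On tori, an extension of that theorem due to Laurent is used
instead~\cite{emonds,circles}.

We turn to $S^1\times S^m$, where $m\geq 2$ from now on. By \cite{extension} (see also
\cite{berg}), the real, continuous, isotropic and positive definite kernels on this space are those
of the form $K((x,z),(y,w))=f(x\cdot y,z\cdot w)$, with
\begin{gather}\label{series}
f(t,s)=\sum_{k,l=0}^\infty a_{k,l}P_k^1(t)P_l^m(s),\qquad a_{k,l}\geq 0,\qquad
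\sum_{k,l=0}^\infty a_{k,l}P_k^1(1)P_l^m(1)<\infty.
\end{gather}
Guella, Menegatto and Peron \cite[Theorem~3.11]{gmp} found the condition on the $a_{k,l}$ that is
equivalent to the strict positive definiteness of $K$. Their proof analyzes block matrices attached
to enlarged point sets. It passes through six lemmas, a proposition and two intermediate theorems,
and it invokes both of the criteria on single spheres quoted above. Later, a general theorem of
Guella and Menegatto~\cite{unifying} reduced strict positive definiteness on $G\times S^m$, for a
locally compact group $G$, to that of a family of kernels on $S^m$; see the statement in
\cite[Theorem~4.1]{bonfim}. To turn this into a condition on the $a_{k,l}$ when $G=S^1$, one needs
the same two criteria again. Related conditions for kernels that are not isotropic were given by
Guella and J\"ager~\cite{gj1,gj2}.

The present paper proves the theorem of \cite{gmp} directly from \eqref{series} and three textbook
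properties of Gegenbauer polynomials. There are two simplifications. First, it is unnecessary to
describe the zeros of an exponential sum. It is enough to find one progression free of zeros, and
periodicity in a finite ring provides one. Second, we expand in the circle variable before making
any estimate. What remains on the sphere is a matrix that does not depend on the frequency $k$ and
tends to the identity as $l\to\infty$. Thus a single degree threshold serves all frequencies, and
no block matrices or truncated kernels occur.

The individual ingredients have earlier sources. The pairing of antipodal points and the use of the
decay of normalized Gegenbauer polynomials are taken from \cite{gmp}; see also \cite{spheres,gj1}.
Fourier sums in one variable were used to obtain sufficient conditions in \cite{emonds} and
\cite[Section~2]{gmp}. Testing on roots of unity is standard, as in \cite{circles}.
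Lemma~\ref{ring} is the classical fact behind Malcev's theorem on linear groups~\cite{nica}, and
our proof of it is a variant of a known one; compare \cite[Lemma~4.3]{fkk}. Periodicity modulo a
prime is also the opening step of the usual proof of the Skolem--Mahler--Lech theorem. We have not
seen it observed that this step alone settles strict positive definiteness.

Section~\ref{factors} proves what we need about each factor. Section~\ref{product} deduces the
characterization on $S^1\times S^m$. Section~\ref{others}, which is not needed for that result,
treats projective spaces and comments on tori.

\section{Auxiliary results on the two factors}\label{factors}

We write $\F(X)$ for the space of complex functions with finite support on a set $X$, and we regard
$S^1$ as the set of complex numbers of modulus one. Rings have an identity, which subrings contain
and homomorphisms preserve. The result on the circle depends on the following algebraic fact.

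\begin{Lemma}\label{ring}
Every finitely generated subring $A$ of $\mathbb{C}$ has a homomorphism into a finite ring in which
$1\neq 0$.
\end{Lemma}

\begin{proof}
The field of fractions of $A$ is finitely generated over $\mathbb{Q}$. Hence it has finite degree
$N$ over $\mathbb{Q}(t)$, where $t=(t_1,\ldots,t_r)$ is a transcendence basis, possibly empty. Fix
a basis of this field over $\mathbb{Q}(t)$, and send each element of $A$ to the $N\times N$ matrix
of multiplication by it. If $D\in\Z[t]\setminus\{0\}$ is a common denominator for the entries of
the matrices of the generators of $A$, this defines a homomorphism $A\to M_N(\Z[t][1/D])$. Choose
$\tau\in\Z^r$ with $D(\tau)\neq 0$ and a prime $p$ that does not divide $D(\tau)$. Setting $t=\tau$
and reducing modulo $p$, we obtain a homomorphism $A\to M_N(\Z/p\Z)$.
\end{proof}

\begin{Lemma}\label{circle}
If $e\in\F(S^1)$ is nonzero, then there is a progression $j+n\Z$ on which the sum
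$u(k)=\sum_x e(x)x^k$ never vanishes.
\end{Lemma}

\begin{proof}
Since a Vandermonde matrix with distinct nodes is invertible, $u(j)\neq 0$ for some $j$. Let $A$ be
the ring generated by $1/u(j)$ and the numbers $e(x)$, $x$, $x^{-1}$, for $x$ in the support of
$e$. Take $h\colon A\to B$ as in Lemma~\ref{ring}, and let $n$ be the order of the group of units
of $B$. Each $h(x)$ is a unit, so $h(x)^n=1$. Therefore $h(u(k))=h(u(j))$ for all $k\in j+n\Z$. But
$h(u(j))$ is a unit, hence nonzero, and so $u(k)\neq 0$.
\end{proof}

On the sphere, we put $R_l=P_l^m/P_l^m(1)$ and use these classical properties
\cite{muller,szego}:
\begin{itemize}\itemsep=0pt
\item[(G1)] $R_l$ is a polynomial of degree $l$, and $R_l(-s)=(-1)^lR_l(s)$;
\item[(G2)] the kernel $R_l(z\cdot w)$ is positive definite on $S^m$; in particular, $|R_l|\leq 1$
on $[-1,1]$;
\item[(G3)] if $-1<s<1$, then $R_l(s)\to 0$ as $l\to\infty$.
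\end{itemize}
Property (G2) comes from the addition theorem for spherical harmonics. Property (G3) follows by
dominated convergence from Laplace's integral \cite[Section~4.10]{szego}
\begin{gather*}
R_l(s)=\kappa_m\int_0^\pi\big(s+i\sqrt{1-s^2}\cos\phi\big)^l\sin^{m-2}\phi\,d\phi,
\end{gather*}
because $\kappa_m$ depends only on $m$ and the number in parentheses has modulus less than one for
$0<\phi<\pi$.

For $d\in\F(S^m)$, define
\begin{gather*}
Q_l(d)=\sum_{z,w}d(z)\overline{d(w)}R_l(z\cdot w).
\end{gather*}
By (G2), $Q_l(d)\geq 0$. If $d$ vanishes outside a set of $2q$ distinct points
$\pm z_1,\ldots,\pm z_q$, then (G1) gives
\begin{gather}\label{fold}
Q_l(d)=\sum_{\mu,\nu=1}^q v_\mu\overline{v_\nu}R_l(z_\mu\cdot z_\nu),\qquad
v_\mu=d(z_\mu)+(-1)^ld(-z_\mu).
\end{gather}
Both parts of the next lemma are read off from this formula.

\begin{Lemma}\label{sphere}
The forms $Q_l$ have the following properties.
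\begin{enumerate}\itemsep=0pt
\item[$(a)$] For each finite set $Z\subset S^m$, there is $\gamma\geq 0$ such that $Q_l(d)>0$
whenever $l\geq\gamma$, $d$ is supported in $Z$, and $d(z)+(-1)^ld(-z)\neq 0$ for some $z$.
\item[$(b)$] For each $\gamma\geq 0$ and $\eps\in\{1,-1\}$, there is a nonzero $d\in\F(S^m)$ such
that $Q_l(d)=0$ whenever $l<\gamma$ or $(-1)^l\neq\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ List $Z\cup(-Z)$ without repetition as $\pm z_1,\ldots,\pm z_q$. Then
$|z_\mu\cdot z_\nu|<1$ for $\mu\neq\nu$. By (G3), the matrix $[R_l(z_\mu\cdot z_\nu)]$ tends to the
identity, so it is positive definite for all $l$ from some $\gamma$ on. The last hypothesis on $d$
says that the vector $(v_\mu)$ in \eqref{fold} is nonzero.

$(b)$ Take distinct points $\pm z_1,\ldots,\pm z_q$, with $q$ larger than the dimension of the
space of real polynomials of degree less than $\gamma$ on $\mathbb{R}^{m+1}$. There are real
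numbers $\lambda_\mu$, not all zero, with $\sum_\mu\lambda_\mu g(z_\mu)=0$ for every $g$ in that
space. Put $d(z_\mu)=\lambda_\mu$, $d(-z_\mu)=\eps\lambda_\mu$, and $d=0$ elsewhere, so that
$v_\mu=(1+(-1)^l\eps)\lambda_\mu$. If $(-1)^l\neq\eps$, then every $v_\mu$ is zero. If $l<\gamma$,
the choice $g(z)=R_l(z\cdot z_\nu)$ shows that the sum over $\mu$ in \eqref{fold} is zero for
each~$\nu$.
\end{proof}

\section{The characterization on $S^1\times S^m$}\label{product}

Let $K$ be the kernel given by \eqref{series}, and put
\begin{gather*}
J=\{(k,l)\in\Z^2\colon l\geq 0,\ a_{|k|,l}>0\}.
\end{gather*}
Since $2P_k^1(x\cdot y)=P_k^1(1)\big((x\overline{y})^k+(x\overline{y})^{-k}\big)$, we have
\begin{gather*}
K((x,z),(y,w))=\sum_{(k,l)\in J}b_{k,l}\,x^k\,\overline{y^k}\,R_l(z\cdot w),
\end{gather*}
with positive and summable coefficients $b_{k,l}$. For $c\in\F(S^1\times S^m)$ and $k\in\Z$, define
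$c_k\in\F(S^m)$ by $c_k(z)=\sum_x c(x,z)x^k$. Then
\begin{gather*}
\sum_{(x,z),(y,w)}c(x,z)\overline{c(y,w)}K((x,z),(y,w))=\sum_{(k,l)\in J}b_{k,l}\,Q_l(c_k),
\end{gather*}
and all terms on the right are nonnegative. The positive definiteness of a real symmetric matrix
can be tested on complex vectors. Hence $K$ is strictly positive definite if and only if
\begin{gather}\label{test}
\text{for each nonzero } c\in\F(S^1\times S^m), \text{ some } (k,l)\in J
\text{ satisfies } Q_l(c_k)>0.
\end{gather}

We can now prove \cite[Theorem~3.11]{gmp}. The two values of $\eps$ below correspond to the two
sets, for even and for odd degrees, in the original statement.

\begin{Theorem}\label{main}
For $m\geq 2$ and the kernel $K$ on $S^1\times S^m$ given by \eqref{series}, these two conditions
are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $K$ is strictly positive definite;
\item[$(ii)$] for all $\gamma\geq 0$ and $\eps\in\{1,-1\}$, every progression $j+n\Z$ meets the set
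\begin{gather*}
\{k\in\Z\colon a_{|k|,l}>0 \text{ for some } l\geq\gamma \text{ with } (-1)^l=\eps\}.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume $(i)$, and let $\gamma$, $\eps$, $j$ and $n$ be given. Take $d$ from
Lemma~\ref{sphere}$(b)$. Put $c(x,z)=x^{-j}d(z)$ if $x^n=1$, and $c(x,z)=0$ otherwise. Then
$c\neq 0$, while $c_k=nd$ for $k\in j+n\Z$ and $c_k=0$ for all other $k$. By \eqref{test}, some
$(k,l)\in J$ has $Q_l(c_k)>0$. This forces $k\in j+n\Z$ and $Q_l(d)>0$, hence also $l\geq\gamma$
and $(-1)^l=\eps$. So $(ii)$ holds.

Assume $(ii)$, and let $c\in\F(S^1\times S^m)$ be nonzero. Choose $z_0$ with $c(\cdot,z_0)\neq 0$.
For at least one sign $\eps$, the function $e=c(\cdot,z_0)+\eps\,c(\cdot,-z_0)$ is nonzero.
Lemma~\ref{circle} gives a progression such that
\begin{gather*}
c_k(z_0)+\eps\,c_k(-z_0)=\sum_x e(x)x^k\neq 0,\qquad k\in j+n\Z.
\end{gather*}
All the $c_k$ are supported in the same finite set $Z$, the projection of the support of $c$ to
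$S^m$. Let $\gamma$ be the number that Lemma~\ref{sphere}$(a)$ assigns to $Z$. By $(ii)$, there is
$(k,l)\in J$ with $k\in j+n\Z$, $l\geq\gamma$ and $(-1)^l=\eps$. For this pair,
Lemma~\ref{sphere}$(a)$ gives $Q_l(c_k)>0$. So \eqref{test} holds.
\end{proof}

\section{Projective spaces and tori}\label{others}

Let $\mathbb{M}$ be a compact two-point homogeneous space of dimension $m$ that is not a sphere,
that is, a real, complex or quaternionic projective space other than a projective line, or the
Cayley plane. Scale its distance $\rho$ so that the diameter is $\pi$. The real, continuous,
isotropic and positive definite kernels on $S^1\times\mathbb{M}$ are the kernels
$f(x\cdot y,\cos\rho(z,w))$, where $f$ is as in \eqref{series} with the Jacobi polynomial
$P_l^{(\alpha,\beta)}$ in place of $P_l^m$ \cite{barbosa}. Here $\alpha=(m-2)/2$, and $\beta$ is
$-1/2$, $0$, $1$ or $3$ in the four respective cases. In all of them, $\alpha\geq 0$ and
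$\alpha>\beta$.

We need two facts about $R_l=P_l^{(\alpha,\beta)}/P_l^{(\alpha,\beta)}(1)$. First, the addition
formula~\cite{gine} expresses $R_l(\cos\rho(z,w))$ as a finite sum
$\sum_i Y_{l,i}(z)\overline{Y_{l,i}(w)}$. Second, $R_l(s)\to 0$ for $-1\leq s<1$. Indeed,
$P_l^{(\alpha,\beta)}(1)$ has exact order $l^\alpha$, whereas $P_l^{(\alpha,\beta)}(-1)=O(l^\beta)$
and $P_l^{(\alpha,\beta)}(s)=O(l^{-1/2})$ for fixed $s\in(-1,1)$
\cite[Section~4.1 and Theorem~8.21.8]{szego}. Since the limit now includes $s=-1$, parity plays no
role, and we recover \cite[Theorem~4.2]{gmp}.

\begin{Theorem}
For a kernel $K$ on $S^1\times\mathbb{M}$ as above, these two conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $K$ is strictly positive definite;
\item[$(ii)$] for all $\gamma\geq 0$, every progression $j+n\Z$ meets
$\{k\in\Z\colon a_{|k|,l}>0 \text{ for some } l\geq\gamma\}$.
\end{enumerate}
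\end{Theorem}

\begin{proof}
Define $Q_l$ using $R_l(\cos\rho(z,w))$. Then
$Q_l(d)=\sum_i|\sum_z d(z)Y_{l,i}(z)|^2\geq 0$, and as before $(i)$ is equivalent to \eqref{test},
with $\mathbb{M}$ in place of $S^m$.

Assume $(i)$, and fix $\gamma$, $j$ and $n$. The equations $\sum_z d(z)Y_{l,i}(z)=0$, $l<\gamma$,
are finite in number, so they have a nonzero solution $d\in\F(\mathbb{M})$. Build $c$ from $d$ as
in the first half of the proof of Theorem~\ref{main}. Then \eqref{test} yields $(k,l)\in J$ with
$k\in j+n\Z$ and $l\geq\gamma$.

Assume $(ii)$, and let $c\neq 0$. Lemma~\ref{circle}, applied to a nonzero function $c(\cdot,z_0)$,
gives a progression on which $c_k\neq 0$. Let $Z$ be the projection of the support of $c$ to
$\mathbb{M}$. The matrix $[R_l(\cos\rho(z,w))]_{z,w\in Z}$ tends to the identity, so it is positive
definite for all $l$ from some $\gamma$ on. By $(ii)$, some $(k,l)\in J$ has $k$ in the progression
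and $l\geq\gamma$. For this pair, $Q_l(c_k)>0$.
\end{proof}

We end by noting that Lemma~\ref{circle} holds on the torus $(S^1)^r$, with
$x^k=x_1^{k_1}\cdots x_r^{k_r}$ and a coset $j+n\Z^r$ in place of the progression. In the proof,
the linear independence of distinct characters of $\Z^r$ supplies $j$, and the coordinates of the
points $x$ and their inverses replace $x$ and $x^{-1}$ among the generators of $A$. Nothing else
changes. This is the conclusion that \cite{emonds} and \cite{circles} draw from Laurent's theorem,
so their characterizations can be proved without that theorem as well.

\end{document}
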